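\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ral}{\mathcal{R}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\a{\alpha}
\def\va{\varphi}
\def\e{\epsilon}

\begin{document}
\title{A short solution of Samuel's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Dajczer and Tojeiro, of
the pairs of immersions $f,g\colon M^n\to\R^N$, $n\geq 3$, that have the same
Gauss map and induce conformal, nonhomothetic metrics. The proof shows that two
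of the four families in the original statement have to be enlarged, and we
exhibit explicit pairs that this statement omits.
\end{abstract}

\section{Introduction}

Which Euclidean submanifolds can be deformed without changing either their
tangent planes or their angles? For surfaces in $\R^3$, Christoffel \cite{ch}
found that nontrivial deformations of this kind exist only in the minimal and
the isothermic cases. Samuel \cite{sa} extended the result to any codimension.
He also asked, in any dimension, for all pairs $f,g\colon M^n\to\R^N$ with a
common Gauss map and conformal induced metrics, and found the analytic ones for
which certain distributions are integrable.

The pairs with equal metrics were determined by Dajczer and Gromoll \cite{dg};
see also \cite{mn}. In the conformal case, Vergasta \cite{ve} obtained the
differential equation that governs the problem, Dajczer and Vergasta \cite{dv}
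treated hypersurfaces, and Tojeiro \cite{to} treated the pairs whose
differentials are related by a symmetric tensor.

The general case $n\geq 3$ is the subject of a paper by Dajczer and Tojeiro
\cite{dt}. Their Theorem~22 lists four families: minimal real Kaehler cones,
warped products over a curve, warped products over a minimal surface, and
triply warped products over a minimal surface. Their proof, the only one known
to us, runs through the possible ranks of the eigenbundles of an orthogonal
tensor $T$. It uses splitting tensors, Liouville's theorem, and the
decomposition theorems of Hiepko \cite{hi} and N\"olker \cite{no}.

Taken literally, that theorem is false, because two of the families are too
small. The cone may be a product whose factors are deformed by different
angles. In the triply warped case, the two warping functions need only be
conjugate harmonic up to a constant factor. Examples~\ref{ex:one} and
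\ref{ex:two} are explicit pairs outside the original list. What we prove,
with no additional hypothesis, is the classification with these two families
enlarged (Theorem~\ref{main}). Every member of the enlarged families is a
solution. Our references are to the arXiv version of \cite{dt}; we have not
compared it with the journal version.

The proof has two cases, according to whether or not the relative nullity
$\Delta$ vanishes. Let $e^\va$ be the conformal factor. If $\Delta\neq 0$,
a comparison of the two curvature tensors along $\Delta$ shows that $f$ is a
cone, and an inversion makes the pair isometric. If $\Delta=0$, a pointwise use
of the Codazzi equation puts $\n\va$ in an invariant line or plane of $T$, off
which $T$ has only the eigenvalues $\pm1$. The pair can then be integrated
directly.

Several ingredients come from earlier work. The complexification of $T$ is
Samuel's. The families, apart from their enlargement, are those of \cite{dt}.
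So are the use of an inversion to produce a parallel tensor and the idea of
testing the Codazzi equation on conjugate eigenvectors, both applied there in
particular cases. The case of symmetric $T$ is Theorem~18 of \cite{to}, and we
handle it as in \cite{dt}. Our curvature comparison imitates the classical
proof of Liouville's theorem. We also prove directly the special cases that we
need of \cite{dg}, of Moore's product lemma \cite{mo}, and of \cite{hi,no}.
What is new is the division according to $\Delta$, together with the
identities \eqref{Q0} and \eqref{key}, which replace the analysis of ranks.

Section~2 contains the basic equations and Section~3 the examples. In Section~4
we state the theorem and compare it with the original one. Section~5 gives
the proof.

\section{The basic equations}

Let $f,g\colon M^n\to\R^N$ be smooth immersions with the same Gauss map. We give
$M$ the metric $\<\,,\>$ induced by $f$, with Levi-Civita connection $\n$, and
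write $\a$ for the second fundamental form of $f$. If $g$ induces the metric
$e^{2\va}\<\,,\>$, then
$$
g_*=e^\va f_*T
$$
for an orthogonal tensor $T$. Set $\xi=\n\va$. The Levi-Civita connection of
$g$ is
\begin{equation}\label{conn}
\tilde\n_XY=\n_XY+\<X,\xi\>Y+\<Y,\xi\>X-\<X,Y\>\xi.
\end{equation}

\begin{lemma}[\cite{ve,dt}]\label{basic}
For all $X,Y\in TM$ we have
\begin{gather}
(\n_XT)Y=\<Y,\xi\>TX-\<X,Y\>T\xi,\label{nT}\\
\a(TX,Y)=\a(X,TY).\label{aT}
\end{gather}
\end{lemma}

\begin{proof}
The tangent and normal parts of the derivative of $g_*Y=f_*(e^\va TY)$ in the
direction $X$ give
$$
e^\va T\tilde\n_XY=\n_X(e^\va TY)\quad\mbox{and}\quad
\a_g(X,Y)=e^\va\a(X,TY).
$$
By \eqref{conn}, the first equation is \eqref{nT}. The symmetry of $\a_g$ is
\eqref{aT}.
\end{proof}

It follows that the \emph{relative nullity} $\Delta=\{X:\a(X,\cdot)=0\}$ is
invariant under $T$ and is also the relative nullity of $g$.

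Extend all tensors complex multilinearly, and let $E_\lambda\subset TM\otimes\C$
be the eigenspaces of $T$. By \eqref{aT},
\begin{equation}\label{eig}
\a(E_\lambda,E_\mu)=0\quad\mbox{if }\lambda\neq\mu.
\end{equation}
Write $TM=L_+\oplus L_-\oplus L_c$, where $L_\e=\ker(T-\e I)$ for $\e=\pm1$ and
$L_c$ is the orthogonal complement of $L_+\oplus L_-$. Replacing $g$ by $-g$
interchanges $L_+$ and $L_-$. For a section $Y$ of $L_\e$, equation \eqref{nT}
reads
\begin{equation}\label{nL}
(T-\e I)\n_XY=\<X,Y\>T\xi-\<Y,\xi\>TX.
\end{equation}

Where $\xi\neq0$, we let $\Ral$ be the reflection of $TM$ in $\xi^\perp$ and put
$$
\hat T=T\Ral.
$$
The eigenvalues of $\hat T$ will tell the families apart.

\section{The examples}

\subsection{Cones}

We call $f$ a \emph{cone} if $f=f_*K$ for some vector field $K$.
Differentiation shows that, up to a translation of $f$, this is equivalent to
\begin{equation}\label{cone}
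K\in\Delta\quad\mbox{and}\quad\n_XK=X\ \mbox{ for all }X\in TM.
\end{equation}
Let $\Inv(x)=x/|x|^2$. Away from the origin, a cone satisfies
\begin{equation}\label{inv}
(\Inv\circ f)_*X=|f|^{-2}f_*\bigl(X-2\<X,K\>K/|K|^2\bigr).
\end{equation}

We say that $f$ is \emph{minimal real Kaehler} if $M$ has a parallel orthogonal
complex structure $J$ with $\a(JX,Y)=\a(X,JY)$. (By \cite{dr}, the last
condition is equivalent to minimality.) Set $J_\theta=\cos\theta I+\sin\theta J$.
If $f$ is also a cone, then $f_\theta=f_*J_\theta K$ satisfies
$f_{\theta*}=f_*J_\theta$ by \eqref{cone}. The cones $f_\theta$ form the
\emph{associated family} of $f$. For $\theta=0,\pi$, the definitions
$J_\theta=\pm I$ and $f_\theta=\pm f$ make sense for every cone.

\begin{example}\label{ex:cones}
Take angles $0\leq\theta_1<\dots<\theta_k\leq\pi$, mutually orthogonal subspaces
$V_j\subset\R^N$, and cones $f^j\colon M_j\to V_j$ such that $f^j$ is minimal
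real Kaehler whenever $0<\theta_j<\pi$. Away from the origin, set
$$
f=f^1\times\dots\times f^k\quad\mbox{and}\quad
g=\Inv\circ(f^1_{\theta_1}\times\dots\times f^k_{\theta_k}).
$$
By \eqref{inv}, these immersions have the same Gauss map and are conformal,
with $e^\va=|f|^{-2}$ and $\hat T=J_{\theta_1}\oplus\dots\oplus J_{\theta_k}$.
\end{example}

\subsection{Warped products}

Let $\R^N=V_0\oplus V_+\oplus V_-$ be an orthogonal decomposition, and let
$\ell_\pm$ be immersions of manifolds $S_\pm$ of positive dimension into the unit
spheres of $V_\pm$. On $M=B\times S_+\times S_-$ consider
\begin{equation}\label{warp}
f=a+\rho_+\ell_++\rho_-\ell_-,\qquad
g=b+e^\va(\rho_+\ell_+-\rho_-\ell_-),
\end{equation}
where $a,b\colon B\to V_0$, and $\va$ and $\rho_\pm>0$ are functions on $B$.
We allow $S_-$ to be absent, in which case everything with the subscript $-$
is deleted. The \emph{profiles}
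$$
f_0=(a,\rho_+,\rho_-),\qquad g_0=(b,e^\va\rho_+,-e^\va\rho_-)
$$
are assumed to be immersions.

On each copy of $B$, the maps $f$ and $g$ are the compositions of $f_0$ and $g_0$
with the same linear isometry $(v,s,t)\mapsto v+s\ell_++t\ell_-$. Moreover,
$g_*=\pm e^\va f_*$ on $TS_\pm$, and the three factors are orthogonal. Hence
$g_*=e^\va f_*T$ with $T$ orthogonal if and only if
\begin{equation}\label{prof}
g_{0*}=e^\va f_{0*}T_0
\end{equation}
for an orthogonal tensor $T_0$ on $B$, and then $T=T_0\oplus I\oplus(-I)$.

\begin{proposition}\label{curve}
Let $B$ be an interval and let $S_-$ be absent. Then \eqref{prof} holds with
$T_0=-I$ if and only if, after multiplying $g$ by a positive constant,
\begin{equation}\label{eqcurve}
e^\va=1/\rho_+^2\quad\mbox{and}\quad b'=-a'/\rho_+^2.
\end{equation}
\end{proposition}

\begin{proof}
The last component of \eqref{prof} is $(e^\va\rho_+)'=-e^\va\rho_+'$, which says
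that $e^\va\rho_+^2$ is constant. The remaining ones are $b'=-e^\va a'$.
\end{proof}

\begin{proposition}\label{surf}
Let $B\subset\C$ be a disk whose coordinate $z$ is isothermal for $f_0$.
Suppose that $f_0$ is minimal and that
\begin{equation}\label{eqsurf}
\rho_+=\re A,\quad\rho_-=c\im A,\quad e^\va=|A|^{-2},\quad b_z=-a_z/A^2
\end{equation}
for a holomorphic function $A$ and a real constant $c\neq0$. Then \eqref{prof}
holds and $T_0$ is a rotation. Conversely, if \eqref{prof} holds and $T_0$ has
no real eigenvalue, then $f_0$ is minimal and \eqref{eqsurf} holds after
multiplying $g$ by a positive constant.
\end{proposition}

\begin{proof}
Equation \eqref{prof} with $T_0$ a rotation means that $(g_0)_z=w(f_0)_z$ for a
function $w$ with $|w|=e^\va$. If $w=-1/A^2$ with $A$ holomorphic, the component
of this equation that involves $\rho_\e$ is
$\e(\rho_\e/|A|^2)_z=-(\rho_\e)_z/A^2$. This simplifies to
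$(\rho_\e)_z(A+\e\bar A)=\rho_\e A_z$, that is, to
\begin{equation}\label{AA}
\bigl((A+\e\bar A)/\rho_\e\bigr)_z=0.
\end{equation}
The direct statement follows.

For the converse, $w$ is nowhere real and
$(g_0)_{z\bar z}=w_{\bar z}(f_0)_z+w(f_0)_{z\bar z}$. The vectors
$(f_0)_{z\bar z}$ and $(g_0)_{z\bar z}$ are real and normal to the common tangent
plane. Hence $w_{\bar z}=0$ and $(f_0)_{z\bar z}=0$. Write $w=-1/A^2$. By
\eqref{AA}, the real functions $\re A/\rho_+$ and $\im A/\rho_-$ are constant,
and they are nonzero because $A^2$ is not real. Rescaling $A$ and $g$ makes the
first of them equal to $1$.
\end{proof}

In \eqref{warp} the vector $\xi$ is tangent to $B$. Therefore $\hat T=I$ in
Proposition~\ref{curve}. In Proposition~\ref{surf}, the tensor $\hat T$ is a
reflection on $TB$, so its eigenvalues are $\pm1$ with multiplicities
$1+\dim S_\pm$, where an absent factor counts as zero.

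\begin{remark}\label{overlap}
Suppose that $n\geq3$ and that all angles in Example~\ref{ex:cones} are $0$ or
$\pi$. Where no $f^j$ vanishes, and up to the sign of $g$, the pair is locally of
the form \eqref{warp}, with the functions $|f^j|$ as warping functions and
$a=b=0$. If $k=1$, then \eqref{eqcurve} holds. If $k=2$, then \eqref{eqsurf}
holds with $A=|f^1|+i|f^2|$ and $c=1$. Here, if one of the two factors is a line,
we choose the sign of $g$ so that it is the second. Then $\ell_-$ is constant,
and the terms containing it serve as $a$ and $b$.
\end{remark}

\section{The main result}

\begin{theorem}\label{main}
Let $f,g\colon M^n\to\R^N$, $n\geq3$, be immersions of a connected manifold that
have the same Gauss map and induce conformal metrics, with nonconstant conformal
factor $e^\va$. Let $M^*=\{d\va\neq0\}$. Then every point of an open dense subset
of $M^*$ has a neighborhood on which, up to translations of $f$ and $g$ and
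multiplication of $g$ by a nonzero constant, the pair is one of the following:
\begin{itemize}
\item[(i)] a pair of cones as in Example~\ref{ex:cones}, with $0<\theta_j<\pi$ for
some $j$;
\item[(ii)] a pair \eqref{warp} over a curve, given by \eqref{eqcurve};
\item[(iii)] a pair \eqref{warp} over a minimal surface, given by \eqref{eqsurf},
with $S_-$ absent;
\item[(iv)] a pair \eqref{warp} over a minimal surface, given by \eqref{eqsurf},
with $S_-$ present.
\end{itemize}
The same item applies at all these points, and $M^*$ is dense in $M$ unless that
item is (ii).
\end{theorem}

On the interior of $M\setminus M^*$ the metrics are locally homothetic, which is
the situation of \cite{dg}. In \cite[Section~6.2]{dt} this interior is taken to
be empty. Totally geodesic immersions, which are excluded there, are allowed
here.

The passage to a dense subset is implicit in \cite{dt}, and it cannot be
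avoided. For instance, $f(x,v)=(e^{iv}\cosh|x|,x)$, with $x\in\R^{n-1}$ and $v>0$,
belongs to a pair of type (iii) with $A=|x|+iv$. This pair extends smoothly
across $x=0$, where the warping function vanishes.

\subsection{Comparison with the original statement}

Items (ii) and (iii) are Propositions~16 and 18 of \cite{dt}. Example~14 of that
paper is our Example~\ref{ex:cones} with $k=1$, and its Proposition~20 is item
(iv) with $|c|=1$. The next two examples show that neither restriction can be
imposed, even on a small open set.

\begin{example}\label{ex:one}
For $r>0$, $t\in\R$ and $\zeta\in\C$, define immersions into
$\C\times\R\times\C=\R^5$ by
$$
f=(re^{it},r,\zeta),\qquad g=\frac{(re^{it},r,i\zeta)}{2r^2+|\zeta|^2}.
$$
This is Example~\ref{ex:cones} with $\theta_1=0$ and $\theta_2=\pi/2$, so $\hat T$
has the eigenvalues $1,1,i,-i$. The immersion $f$ is nowhere totally geodesic,
and in each of the four families of \cite{dt} either $\hat T^2=I$ or
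$\hat T=J_\theta$. Thus the pair belongs to none of them. Exchanging $f$ and $g$
does not help, since it replaces $\hat T$ by a conjugate of its inverse.
\end{example}

\begin{example}\label{ex:two}
For $u,v>0$ and $s,t\in\R$, let
$$
f=(e^{iu}\cosh v,\;ue^{is},\;\sqrt2\,ve^{it})\in\C^3=\R^6.
$$
The profile $(e^{iu}\cosh v,u,\sqrt2\,v)$ is harmonic and induces the metric
$(1+\cosh^2v)(du^2+dv^2)$. Hence \eqref{eqsurf}, with $A=u+iv$ and $c=\sqrt2$,
defines a pair of type (iv).

Since $\hat T$ has the eigenvalues $1,1,-1,-1$, the only family of \cite{dt} that
could contain this pair is (iv) with $|c|=1$. Suppose that it does. The three
factors are determined by the eigenbundles of $T$, and $\dim V_\pm\geq2$. If
$\dim V_+=\dim V_-=2$, then the leaves of $L_\pm$ are circles of radii $\rho_\pm$,
and $|\n\rho_+|=|\n\rho_-|$. But these radii are $u$ and $\sqrt2\,v$. Otherwise
$\dim V_0\leq1$. Since $|c|=1$ and $f_0$ is conformal, $\<a_z,a_z\>=0$, so $a$ is
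constant and the profile is planar. This is also false.
\end{example}

The first omission arises at the end of the proof of Lemma~29 in \cite{dt}, where
the differential of a Moebius transformation is taken to have constant
eigenvalues. Even after normalization to modulus one, this fails for
$x\mapsto Ox/|x|^2$ with a general orthogonal matrix $O$. The second arises in
the proof of Proposition~20, where the relation $A^2=-B^2$ holds only up to a
positive constant.

\section{The proof of Theorem \ref{main}}

The ranks of $\Delta$, $L_+$ and $L_-$ are locally constant on an open dense
subset of $M^*$. In the next three lemmas we work near a point of this subset,
and we use freely the normalizations allowed in the theorem.

\subsection{The case $\Delta\neq0$}

\begin{lemma}\label{lcone}
If $\Delta\neq0$, then $f$ and $g$ are as in Example~\ref{ex:cones}.
\end{lemma}

\begin{proof}
By the Codazzi equation, the relative nullity is totally geodesic, for both
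metrics. Taking $X=Y$ in \eqref{conn} to be a unit section of $\Delta$ gives
$\xi\in\Delta$. We claim that the symmetric tensor $Q$ defined below vanishes:
\begin{equation}\label{Q0}
QX:=\n_X\xi-\<X,\xi\>\xi+\tfrac12|\xi|^2X=0.
\end{equation}
The curvature tensors of the two conformal metrics are related by
$$
R(X,Y)-\tilde R(X,Y)=QX\wedge Y+X\wedge QY.
$$
Let $X\in\Delta$ be a unit vector. By the Gauss equations of $f$ and $g$, the
left-hand side vanishes for all $Y$. Then $X\wedge QX\wedge Y=0$ for all $Y$, so
$QX=qX$ for some $q\in\R$, because $n\geq3$. It follows that
$X\wedge(QY+qY)=0$, and hence $Q=-qI$ on $X^\perp$.

If $\Delta$ contains a unit vector $X'\perp X$, the corresponding number is
$q'=-q$. A vector orthogonal to both $X$ and $X'$ shows that $q'=q$, so $q=0$.
If instead $\xi$ spans $\Delta$, we may assume that $(T+I)\xi=0$. Differentiate
this along a unit vector $Y\perp\xi$, using \eqref{nT} and
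$\n_Y\xi=-(q+\frac12|\xi|^2)Y$. We get
$$
(\tfrac12|\xi|^2-q)TY=(\tfrac12|\xi|^2+q)Y,
$$
and taking norms gives $q=0$. This proves \eqref{Q0}.

From \eqref{Q0} we obtain $d|\xi|^2=|\xi|^2d\va$, and then that
$K=-2\xi/|\xi|^2$ satisfies \eqref{cone}. So we may assume that $f=f_*K$. Since
$|f|^2=4/|\xi|^2$ is a constant multiple of $e^{-\va}$, we may also assume that
$e^\va=|f|^{-2}$. Set
$$
\hat f=f_*\hat TK=-f_*TK.
$$
As $TK\in\Delta$ and $\<K,\xi\>=-2$, equation \eqref{nT} yields
$$
\hat f_*X=-f_*\bigl((\n_XT)K+TX\bigr)=f_*T\bigl(X+\<X,K\>\xi\bigr)=f_*\hat TX.
$$
Thus $\hat f=\hat f_*K$ is a cone with the same metric and Gauss map as $f$. By
\eqref{inv}, we have $(\Inv\circ\hat f)_*=e^\va f_*\hat T\Ral=g_*$. Hence
$g=\Inv\circ\hat f$ after a translation.

Lemma~\ref{basic}, applied to the isometric pair $f,\hat f$, shows that $\hat T$
is parallel and satisfies \eqref{aT}. Its eigenvalues $e^{\pm i\theta_j}$,
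$0\leq\theta_j\leq\pi$, are therefore constant. Their real eigenbundles $D_j$ are
parallel, and $\a(D_i,D_j)=0$ for $i\neq j$. Locally $M=M_1\times\dots\times M_k$
with $TM_j=D_j$. Denote components in $D_j$ by a subscript, and put $f^j=f_*K_j$.
Since $\n_XK_j=X_j$ and $\a(X,K_j)=\a(X_j,K)=0$, we have $f^j_*X=f_*X_j$. So
$f^j$ is a cone defined on $M_j$, and $f=\sum_jf^j$.

Let $V_j$ be the span of all values of $f^j_*$; it contains $f^j(M_j)$. These
subspaces are mutually orthogonal, because the $D_j$ are and the points of the
factors vary independently. If $0<\theta_j<\pi$, the equation
$\hat T|_{D_j}=\cos\theta_jI+\sin\theta_jJ$ defines a complex structure $J$ that
makes $f^j$ minimal real Kaehler. Finally,
$\hat f=\sum_jf_*\hat TK_j=\sum_jf^j_{\theta_j}$.
\end{proof}

\subsection{The case $\Delta=0$}

\begin{lemma}\label{lsplit}
If $\Delta=0$, then up to the sign of $g$ one of the following holds:
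\begin{itemize}
\item[(a)] $L_c=0$, and $L_-$ is spanned by $\xi$;
\item[(b)] $L_c$ has rank two and contains $\xi$, and $L_+\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{nL} is orthogonal to $L_\e$. Choosing $X\perp Y$ in
$L_\e$, we see that $\xi\perp L_\e$ whenever $L_\e$ has rank at least two. If
$L_c=0$, we may assume that $L_+$ has rank at least two, and (a) follows.

Now let $L_c\neq0$. At a given point take $Z\in E_\lambda$ with $\lambda\notin\R$
and $\<Z,\bar Z\>=1$, and let $P$ be the real plane spanned by $\re Z$ and
$\im Z$. We claim that
\begin{equation}\label{key}
\a(\xi,P^\perp)=0.
\end{equation}
By the Codazzi equation, $C=\n\a$ is symmetric in its three arguments.
Differentiating \eqref{aT} and using \eqref{nT}, we find for $X\in E_\lambda$,
$Y\in E_\mu$ and any $U$ that
\begin{equation}\label{cod}
\begin{aligned}
(\lambda-\mu)C(X,Y,U)&=\a\bigl(X,(\n_UT)Y\bigr)-\a\bigl((\n_UT)X,Y\bigr)\\
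&=\lambda\,\a\bigl(X,\<Y,\xi\>U-\<Y,U\>\xi\bigr)
-\mu\,\a\bigl(Y,\<X,\xi\>U-\<X,U\>\xi\bigr).
\end{aligned}
\end{equation}
The space $P^\perp\otimes\C$ is spanned by eigenvectors of $T$. Let $W\in E_\mu$
be one of them. Exchanging $Z$ and $\bar Z$ if necessary, we may assume that
$\mu\neq\bar\lambda$. In view of \eqref{eig}, equation \eqref{cod} for the triple
$(Z,W,\bar Z)$ becomes
$$
(\lambda-\mu)C(Z,W,\bar Z)=\mu\,\a(W,\xi).
$$
If $\mu=\lambda$, the left-hand side is zero. If $\mu\neq\lambda$, it is zero too,
since \eqref{cod} for the triple $(Z,\bar Z,W)$ gives
$(\lambda-\bar\lambda)C(Z,\bar Z,W)=0$. This proves \eqref{key}.

If $P^\perp$ contained a second plane $P'$ of the same kind, then
$P^\perp+P'^\perp=TM$, and \eqref{key} would give $\xi\in\Delta$. Hence $L_c=P$,
and $\a(P,P^\perp)=0$ by \eqref{eig}. Together with \eqref{key}, this shows that
the component of $\xi$ in $P^\perp$ lies in $\Delta=0$. Since $n\geq3$, one of
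$L_\pm$ is nonzero, and we have (b).
\end{proof}

Put $P=L_-$ in case (a) and $P=L_c$ in case (b). Below, $\e$ and $\delta$ range
over the signs for which $0\neq L_\e\subset P^\perp$. Thus $\xi\in P$, and
$P^\perp$ is the sum of these $L_\e$.

\begin{lemma}\label{lwarp}
In both cases $f$ and $g$ are of the form \eqref{warp}, with $TB=P$ and
$TS_\e=L_\e$.
\end{lemma}

\begin{proof}
Since $T-\e I$ is invertible on $P$, the equation $(T-\e I)\eta_\e=T\xi$ defines
a nowhere vanishing section $\eta_\e$ of $P$. By \eqref{nL},
\begin{equation}\label{umb}
\n_XY-\<X,Y\>\eta_\e\in L_\e
\end{equation}
for all $X\in TM$ and all sections $Y$ of $L_\e$. It follows that $P^\perp$ and
each $L_\e^\perp$ are integrable. So $M$ is locally a product of balls $B$ and
$S_\e$ tangent to $P$ and $L_\e$, and $\va$ is a function on $B$.

Let $X$ and $Y$ be coordinate vector fields of $B$ and $S_\delta$. By
\eqref{umb}, we have $\n_YX=\n_XY\in L_\delta$. Hence
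$\<\n_Y\xi,X\>=\<\n_X\xi,Y\>=-\<\xi,\n_XY\>=0$, that is, $\n_Y\xi\perp P$. Also,
$\n_YT$ maps $P$ into $L_\delta$ by \eqref{nT}. Therefore
$$
(T-\e I)\n_Y\eta_\e=T\n_Y\xi+(\n_YT)(\xi-\eta_\e)\in P^\perp,
$$
so $\n_Y\eta_\e\perp P$. We conclude that $\<X,\eta_\e\>$ is a function on $B$.

Now let $Y$ be a coordinate vector field of $S_\e$, and $X$ one of any other
factor. By \eqref{umb}, the vector $\n_YX=\n_XY$ lies in $L_\e$ and equals
$-\<X,\eta_\e\>Y$. As $\a(X,Y)=0$, we obtain
$$
X(Yf)=-\<X,\eta_\e\>\,Yf.
$$
Let $\rho_\e$ be the restriction to one copy of $B$ of one of the functions
$|Yf|$. Then $X\log\rho_\e=-\<X,\eta_\e\>$, so $d\rho_\e\neq0$, and each
$Yf/\rho_\e$ depends only on the point of $S_\e$. Thus $Yf=\rho_\e Y\ell_\e$,
where $\ell_\e$ is the restriction of $f/\rho_\e$ to one copy of $S_\e$.
Moreover, $Yg=\e e^\va Yf$. Consequently,
$$
f=a+\sum_\e\rho_\e\ell_\e\quad\mbox{and}\quad
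g=b+e^\va\sum_\e\e\rho_\e\ell_\e
$$
with $a,b\colon B\to\R^N$.

It remains to normalize these maps. Let $V_\e$ be the span of all values of
$\ell_{\e*}$. If both signs occur, then $V_+\perp V_-$, because $L_+\perp L_-$.
Adding a constant vector to $\ell_\e$ only changes $a$ and $b$, so we may assume
that $\ell_\e$ takes values in $V_\e$. Then $P\perp L_\e$ says that
\begin{equation}\label{orth}
\<Xa+X(\rho_\e)\ell_\e,Y\ell_\e\>=0\quad\mbox{for all }X\in TB,\ Y\in TS_\e.
\end{equation}
Fix one vector $X$ with $X(\rho_\e)=1$, and add to $\ell_\e$ the component of $Xa$
in $V_\e$. By \eqref{orth}, the norm of $\ell_\e$ is now constant, and we rescale
$\rho_\e$ to make it $1$. For the new data, \eqref{orth} says that the values of
$a_*$ are orthogonal to $V_\e$. The same holds for $b_*$, since
$g_*P\perp g_*L_\e$. After translations, $a$ and $b$ take values in the
orthogonal complement $V_0$ of the sum of the $V_\e$.
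\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Delta\neq0$, Lemma~\ref{lcone} and Remark~\ref{overlap} give one of the four
items. If $\Delta=0$, Lemmas~\ref{lsplit} and \ref{lwarp} give \eqref{warp}, and
hence \eqref{prof} with $T_0=T|_P$. Proposition~\ref{curve} then yields (ii) in
case (a), and Proposition~\ref{surf} yields (iii) or (iv) in case (b). This proves
the classification.

We turn to the last sentence of the theorem. The characteristic polynomial of
$\hat T$ determines the item. There is a nonreal eigenvalue only in (i), and
$\hat T=\pm I$ only in (ii). Of the remaining two items, only (iii) has a simple
eigenvalue. The coefficients of this polynomial are smooth on $M^*$ and locally
constant on an open dense subset. So a single item applies on each component of
$M^*$. It suffices to show that a component $M_0$ whose item is not (ii) is dense
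in $M$.

We first check that $h=e^{(n-2)\va/2}$ is harmonic on $M_0$, that is,
$$
\operatorname{div}\xi+\tfrac{n-2}{2}|\xi|^2=0.
$$
In (i), this is the trace of \eqref{Q0}. In (iii) and (iv), the function
$\va=-2\log|A|$ is harmonic on $B$, so
$\operatorname{div}\xi=\sum_\e(\dim S_\e)\<\n\log\rho_\e,\xi\>$. Since
$\rho_\e/|A|$ is a function of $\arg A$, whose gradient is orthogonal to $\xi$,
each of these inner products equals $-\frac12|\xi|^2$, as required.

Let $G$ be the vector field equal to $\n h$ on $M_0$ and to zero elsewhere. It is
locally Lipschitz, because $\n h$ is smooth on $M$ and vanishes on
$\partial M_0$. Its derivatives vanish almost everywhere on its zero set
$M\setminus M_0$. So $G$ is weakly closed and divergence free, and is therefore
locally the gradient of a harmonic function. By Aronszajn's unique continuation
theorem \cite{ar}, a harmonic function on a connected Riemannian manifold that is
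constant on a nonempty open set is constant. Hence the interior of
$M\setminus M_0$ is closed, and so it is empty.
\end{proof}

\end{document}
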